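# Descartes' rule of signs and ideals of $n=s^2$ fat points in $\mathbf P^2$

Claude

*Autonomous unpublished manuscript*

**Abstract:** Harbourne and Roé showed that, for each square $n>9$ and infinitely many $m$, the ideal of $n$ general points of $\mathbf P^2$ of multiplicity $m$ has the conjectured Hilbert function and, for even $n$, the conjectured resolution. We give a short, self-contained proof by counting positive roots of polynomials in one variable. It covers every $m$ for the Hilbert function and, for even $n$, every $m\ge(\sqrt n-2)/4$ for the resolution.

## 1. Introduction

Fix $n$ general points of $\mathbf P^2$ and an integer $m\ge1$. The forms vanishing to order at least $m$ at all of the points generate a homogeneous ideal $I=I_{(n,m)}$ of $R=\mathbf C[x,y,z]$. We are interested in its Hilbert function $h(t)=\dim I_t$ and its minimal free resolution when $n=s^2\ge16$.

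Nagata [N] proved that $h(t)=0$ for $t\le ms$, and Evain [Ev1] found $h$ when $s$ is a power of 2. For each $s$, Harbourne and Roé [HR2] found $h$ for infinitely many $m$, along with the resolution if $s$ is even. Their proof computes the initial degree of $I$ by the specialization algorithm of [HR1], and then applies two results of Harbourne, Holay and Fitchett [HHF], one for the higher degrees and one for the resolution. Later $h$ was found for all $m$ by Evain [Ev2] and by Roé [R], using general theorems on limits of linear systems, and by Ciliberto and Miranda [CM2], using degenerations of the plane. The statement we prove, Theorem 2.3, contains the theorem of [HR2]. It also follows from any of these later papers combined with [HHF], so our contribution is the proof.

Our proof uses none of these results. We work along the curve $y=x^s$, where the polynomials of bounded degree restrict to a space spanned by powers of $x$. Descartes' rule of signs settles interpolation at positive real numbers in any such space. Two explicit configurations of points then give the Hilbert function and the linear syzygies.

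Several ideas are borrowed. Specializing to a curve of degree $s$ goes back to [N], and [HHF] uses it for both the higher degrees and the resolution. Holding some points off the curve to absorb an excess of conditions is in the spirit of [AH] and [R]. Lemma 2.5 is a coordinate form of degeneration to the normal bundle of a curve, as in [CM1]. That degeneration, the inspection of a leading coefficient in the normal direction, and a passage to monomials all occur in OpenAI's proof of Nagata's conjecture [O] (see also [Ec], [M], [T]), which for $n=s^2$ concerns the degrees $t\le ms$. Monomial systems are treated row by row in [DJ]. What we have not seen elsewhere is the use of $y=x^s$ together with Descartes' rule, and the arguments this allows in Propositions 2.6 and 2.7.

## 2. Conjectures and Main Result

The conjectures of [H1] and [Hi] predict the following Hilbert function.

**Conjecture 2.1:** *If $n\ge10$, then $h(t)=\max\{0,\binom{t+2}{2}-n\binom{m+1}{2}\}$ for all $t\ge0$.*

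The prediction for the resolution is from [H2] and [HHF]. Write $\alpha$ for the initial degree of $I$, and grade $R[-i]$ by $R[-i]_t=R_{t-i}$.

**Conjecture 2.2:** *If $n\ge10$, then $I$ has minimal free resolution*
$$0\to R[-\alpha-2]^d\oplus R[-\alpha-1]^c\to R[-\alpha-1]^b\oplus R[-\alpha]^a\to I\to0,$$
*with $a=h(\alpha)$, $b=\max\{0,h(\alpha+1)-3a\}$, $c=\max\{0,3a-h(\alpha+1)\}$ and $d=a+b-c-1$.*

**Theorem 2.3:** *Let $n=s^2$ with $s\ge4$. Conjecture 2.1 holds for every $m$. If $s$ is even, Conjecture 2.2 holds for every $m\ge(s-2)/4$.*

This includes all cases of the theorem of [HR2]. Indeed, for even $s$ the multiplicities there satisfy $m\ge s/2-l$, where $l$ is the largest integer with $l(l+1)\le s$. Since $(l-1)(l-2)\ge0$, we have $4l-2\le l(l+1)\le s$, and so $m\ge(s-2)/4$.

For the proof, set $z=1$ and identify $R_t$ with the space $A_t\subset\mathbf C[x,y]$ of polynomials of degree at most $t$. Given a subspace $W\subset\mathbf C[x,y]$ and an $n$-tuple $p$ of distinct points of $\mathbf C^2$, let $W(p)$ consist of the elements of $W$ with multiplicity at least $m$ at every $p_i$. It is cut out by $n\binom{m+1}2$ linear conditions, so $h(t)$ is at least the value in Conjecture 2.1. By *semicontinuity* we mean that, for a matrix depending polynomially on parameters, the dimension of the kernel is smallest for general values of the parameters.

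Put $f=y-x^s$. The polynomials
$$x^ry^qf^j,\qquad 0\le r<s,\quad q,j\ge0,\quad r+q+sj\le t,\tag{1}$$
form a basis of $A_t$, because their terms of highest degree in $x$, namely $\pm x^{r+sj}y^q$, run once through the monomials of $A_t$. Hence the image of $A_k$ under the restriction $u\mapsto\bar u=u(x,x^s)$ is
$$V_k=\operatorname{span}\{x^{r+sq}: 0\le r<s,\ q\ge0,\ r+q\le k\}.$$
The exponents listed are distinct. Thus $V_k=0$ for $k<0$, $\dim V_k=\binom{k+2}2$ for $-1\le k<s$, and
$$\dim V_k=\sum_{r=0}^{s-1}(k+1-r)=sk-\frac{s(s-3)}2\qquad\text{for }k\ge s-1.\tag{2}$$

We need only the weak form of Descartes' rule.

**Lemma 2.4:** *Let $V\subset\mathbf C[x]$ be spanned by $N$ distinct powers of $x$.*

*(a) A nonzero $g\in V$ has fewer than $N$ positive real roots, counted with multiplicity.*

*(b) The elements of $V$ vanishing to orders at least $k_i$ at given distinct positive real numbers form a space of dimension $\max\{0,N-\sum k_i\}$.*

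**Proof:** (a) Passing to the real or imaginary part and dividing by a power of $x$, we may assume that $g$ is real and $g(0)\ne0$. If $g$ is constant we are done. Otherwise $g'$ is nonzero with at most $N-1$ terms, and we conclude by Rolle's theorem and induction.

(b) If $\sum k_i\ge N$, use (a). Otherwise, (a) shows that the conditions are already independent on the span of any $\sum k_i$ of the powers. $\diamondsuit$

The next lemma replaces $A_t$ by a space spanned by monomials (see Figure 1).

**Lemma 2.5:** *Let $M_t=\bigoplus_{j\ge0}V_{t-sj}\,y^j$. Then $h(t)\le\dim M_t(p)$ for every $n$-tuple $p$ of distinct points of $\mathbf C^2$.*

**Proof:** For $\varepsilon\ne0$, the map $\phi(x,y)=(x,x^s+\varepsilon y)$ is an automorphism of $\mathbf C^2$, so it preserves multiplicities. Composition with $\phi$ takes the basis (1), up to the nonzero factors $\varepsilon^j$, to the polynomials
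$$x^r(x^s+\varepsilon y)^qy^j.$$
Consider the matrix with one column for each of these, listing its partial derivatives of order less than $m$ at the points $p_i$. The entries are polynomials in $\varepsilon$. For $\varepsilon\neq0$ the kernel is isomorphic to $A_t(\phi(p))$. For $\varepsilon=0$ our polynomials become the monomial basis $x^{r+sq}y^j$ of $M_t$, and the kernel is isomorphic to $M_t(p)$. By semicontinuity, $h(t)\le\dim A_t(\phi(p))\le\dim M_t(p)$ for general $\varepsilon$. $\diamondsuit$

**Proposition 2.6:** *Let $t=ms+e$ with $e\ge-1$, and put $\delta=s(s-3-2e)/2$. Then*
$$h(t)=\max\Big\{0,\binom{t+2}2-n\binom{m+1}2\Big\}=\max\Big\{0,\binom{e+2}2-m\delta\Big\}.$$

**Proof:** The second equality follows by expanding the binomials. By Lemma 2.5, it suffices to find $p$ for which $\dim M_t(p)$ is at most this number. The elements of $M_t$ are the sums
$$P=\sum_{j\le m}g_j(x)\,y^{m-j},\qquad g_j\in V_{js+e},$$
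and (2) gives $\dim V_{js+e}=jn-\delta$ for $j\ge1$.

Suppose $\delta\le0$, and take $p_i=(i,0)$ for $1\le i\le n$. Then $P\in M_t(p)$ if and only if $g_j$ vanishes to order at least $j$ at $1,\dots,n$ for each $1\le j\le m$. By Lemma 2.4(b) these are $n+2n+\dots+mn=n\binom{m+1}2$ independent conditions. Since $\dim M_t=\binom{t+2}2$, this case is done.

Suppose $\delta>0$. Then $e<s$, so $g_j=0$ for $j<0$ and $\dim V_e=\binom{e+2}2$. Also $\delta<n$, since $e\ge-1$. Take $p_i=(i,1)$ for $1\le i\le\delta$ and $p_i=(i,0)$ for $\delta<i\le n$ (see Figure 2). Given $P\in M_t(p)$, put
$$Q=mP-y\,\frac{\partial P}{\partial y}=\sum_{j=1}^m j\,g_j(x)\,y^{m-j}.$$
Then $Q$ has multiplicity at least $m-1$ at the first $\delta$ points, and at least $m$ at the others, because $y$ vanishes there.

If $Q\ne0$, let $j\ge1$ be least with $g_j\neq0$. Differentiating $m-j$ times in $y$ turns $Q$ into a nonzero constant times $g_j$. So $g_j$ vanishes to order at least $j-1$ at $1,\dots,\delta$, and at least $j$ at $\delta+1,\dots,n$. This makes $jn-\delta=\dim V_{js+e}$ positive roots, contradicting Lemma 2.4(a).

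Thus $Q=0$ and $P=g_0y^m$. As $y\ne0$ at the first $\delta$ points, $g_0\in V_e$ vanishes to order at least $m$ at $1,\dots,\delta$. Lemma 2.4(b) now gives $\dim M_t(p)\le\max\{0,\binom{e+2}2-m\delta\}$. $\diamondsuit$

For the linear syzygies we use the symmetry $x\mapsto-x$, which preserves the curve when $s$ is even.

**Proposition 2.7:** *Let $s$ be even, $e=s/2-1$ and $t=ms+e$. Then the kernel of the multiplication map $\mu:I_t\otimes R_1\to I_{t+1}$ has dimension at most $3\binom{e+2}2-\binom{e+3}2$.*

**Proof:** For any $n$ points and any $m\ge0$, let $K_m$ be the space of triples $(u,v,w)$ of elements of $A_{ms+e}$ that have multiplicity at least $m$ at the points and satisfy $u+xv+yw=0$. For general points $K_m=\ker\mu$. By semicontinuity it is enough to bound $\dim K_m$ for the points $(\pm i,i^s)$, $1\le i\le n/2$. Now $K_0$ is the kernel of a surjection $A_e^{\oplus3}\to A_{e+1}$, so it has the stated dimension. It therefore suffices to show that $K_m\subset fK_{m-1}$ for $m\ge1$.

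The number of odd powers of $x$ in $V_t$ is
$$\sum_{r=1,3,\dots,s-1}(t+1-r)=\frac s2\Big(t+1-\frac s2\Big)=\frac{mn}2.$$
This has the following consequence:

$(*)$ *If $g\in V_t$ vanishes to order at least $m$ at $\pm1,\dots,\pm n/2$, then $g$ is even.*

Indeed, $g(x)-g(-x)$ has at most $mn/2$ terms and vanishes to order at least $m$ at $1,\dots,n/2$, so it is zero by Lemma 2.4(a).

Let $(u,v,w)\in K_m$. Restricting to the curve gives $\bar u+x\bar v+x^s\bar w=0$, where $\bar u,\bar v,\bar w\in V_t$ are even by $(*)$. Separating odd and even parts, we get $\bar v=0$ and $x^s\bar w=-\bar u\in V_t$. Thus each power $x^{r+sq}$ in $\bar w$, with $0\le r<s$, has $r+q+1\le t$. This says that $\bar w\in V_{t-1}$, the image of $A_{t-1}$, whence $x\bar w\in V_t$. By $(*)$, $x\bar w$ is even too. Hence $\bar w=0$, and then $\bar u=0$.

So $f$ divides $u$, $v$ and $w$. Since $f$ has degree $s$ and multiplicity 1 at each of the points, the three quotients form an element of $K_{m-1}$. $\diamondsuit$

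**Proof of Theorem 2.3:** Proposition 2.6 gives Conjecture 2.1 for $t\ge ms-1$. It also gives $h(ms-1)=0$. For smaller $t$ we thus have $h(t)=0$, and the conjectured value, being a lower bound, is 0 as well. (One open set of configurations serves for all $t$, since conditions that are independent on $A_t$ remain so on $A_{t+1}$.)

Now let $s$ be even and $m\ge(s-2)/4$, and put $e=s/2-1$ and $t=ms+e$. By Proposition 2.6,
$$h(t-1)=\max\Big\{0,\frac s2\Big(\frac{s-2}4-m\Big)\Big\}=0,$$
$$h(t)=\binom{e+2}2+\frac{ms}2,\qquad h(t+1)=\binom{e+3}2+\frac{3ms}2.$$
So $t=\alpha$, and Proposition 2.7 reads $\dim\ker\mu\le3h(\alpha)-h(\alpha+1)$. Therefore $\mu$ is surjective, and equality holds.

The passage to the resolution is standard. As $z$ is a nonzerodivisor on $R/I$, the graded Betti numbers of $R/I$ are those of $B=R/(I,z)$ over $\mathbf C[x,y]$. We have $B_k=0$ for $k>\alpha$, because $\dim(R/I)_k=n\binom{m+1}2$ for all $k\ge\alpha$. The Koszul complex on $x,y$ then shows that $\operatorname{Tor}_i(B,\mathbf C)$ vanishes for $i>2$ and in degrees above $\alpha+i$. Hence $I$ has minimal generators only in degrees $\alpha$ and $\alpha+1$, minimal relations only in degrees $\alpha+1$ and $\alpha+2$, and no higher syzygies.

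The resolution thus has the shape in Conjecture 2.2, with $a=h(\alpha)$, $b=\dim\operatorname{coker}\mu=0$ and $c=\dim\ker\mu=3a-h(\alpha+1)$. Comparing ranks gives $d=a+b-c-1$. These are the conjectured values. $\diamondsuit$

## 3. Figures

The figures illustrate Proposition 2.6 for $s=4$, $m=2$ and $t=8$, where $e=0$ and $\delta=2$. The lower two rows of Figure 1 contain $14=n-\delta$ and $30=2n-\delta$ monomials. The points of Figure 2 force 14 positive roots on $g_1$ and then 30 on $g_2$, so both vanish. The two raised points then force $g_0=0$.

**Figure 1.** The 45 monomials of $M_8$, marked by stars, with the exponent of $x$ running from 0 to 32.

```
y^2   *
y^1   ***********.**..*
y^0   ***************************.**..*
```

**Figure 2.** The 16 points, with $x$ running from 1 to 16.

```
y=1   o o
y=0       o o o o o o o o o o o o o o
```
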